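\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\Na}{\nabla}
\newcommand{\ee}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Tm}{T_{\max}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{Vol}}

\title{A maximum principle for almost minimal Lagrangian submanifolds in K\"ahler-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Minimal Lagrangian submanifolds are hard to construct, and mean curvature flow is one of the few general ways to look for them. In a K\"ahler-Einstein manifold the flow preserves the Lagrangian condition, by a theorem of Smoczyk \cite{S1}. Thomas-Yau \cite{TY} conjectured that in the Calabi-Yau case it converges under a stability hypothesis, but singularities do occur \cite{N}.

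H. Li \cite{Li} proved that when the ambient scalar curvature is negative, the flow converges from any Lagrangian submanifold which is close to being minimal. His method was extended to weighted volumes by Kajigaya-Kunikawa \cite{KK} and to totally real submanifolds by Collins-Jacob-Lin \cite{CJL}. By a different method, Lee-Tsai \cite{LT} treated $C^1$-small hamiltonian perturbations of a given minimal Lagrangian submanifold.

In this paper we give a short proof of Li's theorem, based on the maximum principle for one scalar heat equation. Let $(M,\bar g,J)$ be a complete K\"ahler-Einstein manifold of real dimension $2n$ and scalar curvature $\bar R$, so that $\overline{Ric}=\ka\bar g$ with $\ka=\bar R/2n$. Put $K_j=\sum_{i\le j}\sup_M|\bar\Na^i\overline{Rm}|$. We always assume $K_4<\infty$, and sometimes also
\begin{equation}\label{inj}
inj(M)\ge\iota_0>0.
\end{equation}
We say that the flow \emph{converges exponentially} if it exists for all time and the immersions tend to a smooth minimal Lagrangian immersion, at an exponential rate in each $C^k$ norm. The main result is

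\begin{theo}\label{main}
Suppose that $\bar R<0$ and that (\ref{inj}) holds. Given $\La>0$, there is $\ee_0=\ee_0(n,\La,\bar R,K_4,\iota_0)>0$ with the following property. If $L$ is a compact immersed Lagrangian submanifold whose second fundamental form and mean curvature vector satisfy
$$|A|\le\La,\qquad \int_L|H|^2\le\ee_0,$$
then the mean curvature flow starting from $L$ converges exponentially.
\end{theo}

This contains Theorem 1.1 of \cite{Li}, where $\ee_0$ depends also on $K_5$ and on an upper bound for $\vol(L)$. Our proof is pointwise, and it gives at the same time

\begin{theo}\label{main2}
Suppose that $\bar R<0$. Given $\La>0$, there is $\ee_0=\ee_0(n,\La,\bar R,K_4)>0$ such that the mean curvature flow converges exponentially from every compact immersed Lagrangian submanifold with $|A|\le\La$ and $|H|\le\ee_0$.
\end{theo}

Here neither the volume of $L$ nor any injectivity radius enters. We have not found this statement in the literature: in the pointwise results of \cite[Theorem 4.3]{Li} and \cite{CJL}, the threshold depends on the volume and the noncollapsing constants of $L$.

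Our lemmas also give a quick proof of Theorem 1.2 of \cite{Li}, again without the volume bound.

\begin{theo}\label{main3}
Suppose that $\bar R\ge0$ and that (\ref{inj}) holds. Given $\La,\delta_0>0$, there is $\ee_0=\ee_0(n,\La,\delta_0,\bar R,K_4,\iota_0)>0$ such that the mean curvature flow converges exponentially from every compact immersed Lagrangian submanifold $L$ with exact mean curvature form and
$$\lambda_1\ge\frac{\bar R}{2n}+\delta_0,\qquad |A|\le\La,\qquad\int_L|H|^2\le\ee_0.$$
Here $\lambda_1$ is the first nonzero eigenvalue of the Laplacian of $L$.
\end{theo}

We do not treat the third theorem of \cite{Li}, on the borderline case $\lambda_1=\bar R/2n$.

\medskip

The idea of the proof of Theorem \ref{main} is as follows. The mean curvature form $\al$ satisfies $\p_t\al=d\dv\al+\ka\al$. Hence, whether or not $\al$ is exact, there is a globally defined function $u$ with
$$\al=e^{\ka t}(\al_0+du),\qquad \p_tu=\Delta u+\dv\al_0,\qquad u|_{t=0}=0.$$
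By the maximum principle $u$ grows at most linearly, as long as the induced metric stays under control. The factor $e^{\ka t}$ then forces $H$ to decay pointwise, and this in turn keeps the metric and $A$ under control.

In \cite{Li} the decay is obtained in $L^2$, from a Bochner-type inequality, and must be converted to a pointwise bound at every time. For that reason a noncollapsing constant is carried along the flow together with bounds on $|A|$ and $|H|$. The theorem is first proved for noncollapsed data, and that hypothesis is then removed by an injectivity radius estimate for $L$ and volume comparison. None of these steps is needed here. Our continuity argument involves a single quantity, the length of the flow line, and the integral hypothesis is used only to start it.

Several ingredients are borrowed. From \cite{Li} we take the plan of first running the flow for a short time, and of bounding $A$ by integrating its evolution equation once $H$ decays. When $\al$ is exact, our heat equation amounts to Smoczyk's equation for the Lagrangian angle \cite{S2}; a maximum principle for potentials in the exact case is also the basis of \cite{LT}. The splitting of $\al$ into an explicit form and a potential imitates the treatment of the K\"ahler-Ricci flow with $c_1<0$ by Cao \cite{Cao}. The only substantial results we quote are the basic theory of mean curvature flow, including its derivative estimates, and the preservation of the Lagrangian condition.

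\medskip

Section 2 fixes notation and recalls these results, and Section 3 contains the estimates. Theorems \ref{main} and \ref{main2} are proved in Section 4, and Theorem \ref{main3} in Section 5. Section 6 gives two examples.

\section{Notations and preliminaries}

Let $L$ be a closed $n$-manifold, which we may assume connected. Let $F:L\times[0,\Tm)\to M$ be the maximal solution of $\p_tF=H$ with the given initial immersion. We write $L_t$ for the immersed submanifold at time $t$ and $g=g_t$ for its metric. The tensors $A=\Na dF$ and $H=\operatorname{tr}A$ take values in $F^*TM$, and $\Na$ denotes the connection induced by $g$ and $\bar g$. Unless we say otherwise, norms and operators are those of the current metric $g_t$. We put
$$\|S\|=\max_L|S|,\qquad \|S\|_{C^k}=\sum_{j\le k}\|\Na^jS\|.$$

The following facts hold for any mean curvature flow of a closed submanifold; see \cite[Section 3]{S3}. If $|A|$ is bounded on $[0,\Tm)$, then $\Tm=\infty$. Moreover, with $c=c(n,K_1)$,
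\begin{gather}
\p_tg=-2\langle H,A\rangle,\qquad \p_t\,d\mu=-|H|^2d\mu,\label{eq:g}\\
(\p_t-\Delta)|A|^2\le c(1+|A|^2)^2,\qquad(\p_t-\Delta)|H|^2\le c(1+|A|^2)|H|^2,\label{eq:heat}\\
\big|\p_t|A|^2\big|\le c|A|\big(|\Na^2H|+(1+|A|^2)|H|\big).\label{eq:A}
\end{gather}
The last inequality follows from (\ref{eq:g}) and the fact that $\Na_tA_{ij}$ and $\Na_i\Na_jH+\overline{Rm}(H,\p_iF)\p_jF$ have the same normal part. We also need the usual derivative estimates.

\begin{prop}[{\cite[Theorem 3.2]{CY}}]\label{shi}
If $|A|\le\La$ on $[t-\tau,t]$, then $\|A\|_{C^k}\le C_k$ at time $t$. The constant $C_k$ depends only on $n,k,\La,\tau$ and on bounds for $\bar\Na^i\overline{Rm}$, $i\le k+1$, within distance $2+\sqrt n\La\tau$ of $L_{t-\tau}$.
\end{prop}

From now on $L_0$ is Lagrangian, so every $L_t$ is Lagrangian by \cite{S1}. Let $\bar\omega=\bar g(J\cdot,\cdot)$. The mean curvature form is $\al(X)=\bar\omega(H,X)$ for $X\in TL$. Since $JH$ is tangent and $J$ is parallel,
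$$|\al|=|H|,\qquad|\Na\al|\le|\Na H|.$$
The next formula is well known (cf. \cite{Oh,S2}). We include its proof for completeness.

\begin{lem}\label{lem:al}
Along the flow, $\p_t\al=d\dv\al+\ka\al$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be a local $g_t$-orthonormal frame of $TL$, smooth in $t$, which we identify with its image under $dF$. It is a unitary frame of the bundle $F^*TM$ over space-time. In this frame, the connection form of the complex determinant of $F^*TM$ is $\sqrt{-1}\,\xi$, where $\xi=\sum_i\langle\Na e_i,Je_i\rangle$. The curvature of this line bundle is $-\sqrt{-1}$ times the pullback of the Ricci form, so $d\xi=-\ka F^*\bar\omega$ on space-time. As $\langle A(X,Y),JZ\rangle$ is fully symmetric, we have for $X\in TL$
$$\xi(X)=\langle H,JX\rangle=-\al(X),\qquad \xi(\p_t)=\sum_i\langle\Na_{e_i}H,Je_i\rangle=-\dv\al.$$
Evaluating $d\xi=-\ka F^*\bar\omega$ on $(\p_t,X)$ gives the formula.
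\end{proof}

\section{Estimates}

Throughout this section $|A|\le\La$ at $t=0$.

\subsection{Short time estimates}

\begin{lem}\label{lem:short}
There is $\tau=\tau(n,\La,K_1)\in(0,\Tm)$ such that for $t\in[0,\tau]$
$$|A|\le2\La,\qquad\|H\|(t)\le2\|H\|(0),\qquad\int_{L_t}|H|^2\le2\int_{L_0}|H|^2.$$
\end{lem}

\begin{proof}
By (\ref{eq:heat}) and the maximum principle, $\|A\|^2$ stays below the solution of $y'=c(1+y)^2$, $y(0)=\La^2$. So the flow exists and $|A|\le2\La$ for a definite time. During that time $(\p_t-\Delta)|H|^2\le c(1+4\La^2)|H|^2$. The other two bounds follow, after decreasing $\tau$, from the maximum principle and from integration over $L_t$ respectively.
\end{proof}

Fix such a $\tau$, and define the length of the flow line by
$$\ell(t)=\int_\tau^t\|H\|_{C^2}\,ds.$$
By (\ref{eq:A}) we have $|\p_t(1+|A|^2)^{-1/2}|\le c\|H\|_{C^2}$. Hence there is $\eta=\eta(n,\La,K_1)\in(0,1]$ such that $\ell(t)\le\eta$ implies $|A|\le3\La$ at time $t$. Put
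$$T=\sup\{t\in[\tau,\Tm)\;:\;\ell(t)\le\eta\}>\tau.$$
By Proposition \ref{shi},
\begin{equation}\label{eq:bd}
|A|\le3\La\ \text{ on }[0,T),\qquad\|A\|_{C^3}\le C\ \text{ on }[\tau,T).
\end{equation}
Here and below, unless stated otherwise, $C$ depends only on $n,\La,\ka,K_4$ and $\tau$. In particular it does not depend on $L$ or $T$. Any smaller $\tau$ and $\eta$ would serve equally well.

\subsection{Higher order estimates}

We use two elementary lemmas. The first is Landau's inequality \cite{La}, and the second is a standard comparison of evolving metrics (cf. \cite{Ha}).

\begin{lem}\label{lem:landau}
Let $S$ be a section of a vector bundle with metric connection over a closed Riemannian $n$-manifold. Then $\|\Na S\|^2\le4n\|S\|\,\|\Na^2S\|$.
\end{lem}

\begin{proof}
Trivialize the bundle by parallel transport along the geodesic with unit initial vector $v$. Taylor's formula gives $r|\Na_vS|\le2\|S\|+\frac{r^2}2\|\Na^2S\|$ for every $r>0$. Optimize in $r$, square, and sum over an orthonormal basis.
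\end{proof}

Together with (\ref{eq:bd}), two applications of this lemma give
\begin{equation}\label{eq:int}
\|H\|_{C^1}\le C\|H\|^{1/2},\qquad\|H\|_{C^2}\le C\|H\|^{1/4}\qquad\text{on }[\tau,T).
\end{equation}

\begin{lem}\label{lem:norms}
Suppose that $\int_\tau^t\|\p_sg\|_{C^k}\,ds\le B$. Then the $C^k$ norms of a fixed tensor $S$ on $L$ with respect to $g_\tau$ and $g_t$ agree up to a factor depending only on $n,k,B$ and the type of $S$.
\end{lem}

\begin{proof}
The time derivative of the Christoffel symbols is linear in $\Na\p_tg$. By induction, $\p_t\Na^jS$ is a sum of contractions of $\Na^i\p_tg$ with $\Na^{j-i}S$, $1\le i\le j$. So $Q=\sum_{j\le k}|\Na^jS|^2$ satisfies $|\p_tQ|\le C'\|\p_tg\|_{C^k}Q$, with $C'$ depending only on $n,k$ and the type of $S$. Integrate in time.
\end{proof}

The following proposition reduces all three theorems to a decay estimate on $[\tau,T)$.

\begin{prop}\label{prop:conv}
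For each $\gamma>0$ there is $\delta=\delta(\gamma,n,\La,\ka,K_4,\tau,\eta)>0$ such that if
$$\|H\|\le\delta e^{-\gamma(t-\tau)}\quad\text{on }[\tau,T),$$
then the flow converges exponentially.
\end{prop}

\begin{proof}
By (\ref{eq:int}), $\ell\le C\delta^{1/4}/\gamma\le\eta/2$ on $[\tau,T)$ if $\delta$ is small. Since $\ell$ is continuous, $T=\Tm$. Then $|A|$ is bounded on $[0,\Tm)$, so $T=\infty$.

It remains to prove convergence, and here the constants may depend on the flow. As $\|H\|$ is integrable in time, the flow stays in a compact subset of $M$. So Proposition \ref{shi} bounds each $\|A\|_{C^k}$ on $[\tau,\infty)$. By repeated use of Lemma \ref{lem:landau}, each $\|H\|_{C^k}$ decays exponentially, and by (\ref{eq:g}) so does each $\|\p_tg\|_{C^k}$. By Lemma \ref{lem:norms}, the $C^k$ norms of the metrics $g_t$ are uniformly equivalent to that of $g_\tau$.

Let $\Phi$ be a smooth embedding of $M$ in a Euclidean space. By the chain rule and the bounds on $A$, the function $\p_t(\Phi\circ F)=d\Phi(H)$ has $C^k(g_t)$ norm at most $C_k\|H\|_{C^k}$. It therefore decays exponentially in $C^k(g_\tau)$, and $F(\cdot,t)$ converges exponentially in each $C^k$. The limit is an immersion because the metrics $g_t$ are uniformly equivalent. It is Lagrangian and has $H=0$ by continuity.
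\end{proof}

\subsection{The mean curvature vector}

We come to the main estimate.

\begin{prop}\label{prop:decay}
Suppose that $\ka<0$, and let $m=\|H\|(\tau)$. Then
$$\|H\|\le Cm^{1/4}e^{\ka(t-\tau)/3}\quad\text{on }[\tau,T).$$
\end{prop}

\begin{proof}
Let $\beta=\al(\tau)$, regarded as a fixed $1$-form on $L$. By (\ref{eq:g}) and (\ref{eq:bd}), the time integral of $\|\p_tg\|_{C^1}$ over $[\tau,T)$ is at most $C\eta\le C$. So Lemma \ref{lem:norms} and (\ref{eq:int}) give
\begin{equation}\label{eq:beta}
\|\beta\|_{C^1(g_t)}\le C\|\beta\|_{C^1(g_\tau)}\le Cm^{1/2},\qquad t\in[\tau,T).
\end{equation}
Define a function on $L\times[\tau,T)$ by
$$u(\cdot,t)=\int_\tau^te^{-\ka(s-\tau)}\dv_{g_s}\al(s)\,ds.$$
Integrating Lemma \ref{lem:al} in time, we obtain
\begin{equation}\label{eq:split}
\al=e^{\ka(t-\tau)}(\beta+du).
\end{equation}
Therefore
$$\p_tu=e^{-\ka(t-\tau)}\dv\al=\Delta u+\dv\beta,\qquad u(\cdot,\tau)=0.$$
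By (\ref{eq:beta}) and the maximum principle, $|u|\le Cm^{1/2}(t-\tau)$.

Now let $w=e^{\ka(t-\tau)}u$. Its Hessian is $\Na\al-e^{\ka(t-\tau)}\Na\beta$, which is bounded by $C$ in view of (\ref{eq:bd}), (\ref{eq:beta}) and $m\le C$. By Lemma \ref{lem:landau},
$$\|dw\|^2\le C\|w\|\le Cm^{1/2}(t-\tau)e^{\ka(t-\tau)}\le Cm^{1/2}e^{2\ka(t-\tau)/3}.$$
Finally $|H|=|\al|\le e^{\ka(t-\tau)}|\beta|+|dw|$ by (\ref{eq:split}), and the estimate follows.
\end{proof}

\subsection{Zero order estimates}

The last lemma concerns a single submanifold, and it is the only place where (\ref{inj}) is used. It plays the part of \cite[Lemma 3.5]{Li}, but has no noncollapsing hypothesis. The proof is a version of the classical monotonicity formula (cf. \cite{MS}).

\begin{lem}\label{lem:sup}
Suppose that (\ref{inj}) holds, and let $F:L\to M$ be a closed immersed submanifold of dimension $n$ with $\|H\|_{C^1}\le N$. Then
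$$\|H\|^{2n+2}\le C\int_L|H|^2,\qquad C=C(n,N,K_0,\iota_0).$$
\end{lem}

\begin{proof}
In this proof constants depend only on $n,N,K_0,\iota_0$. Let $x$ be a maximum point of $|H|$ and let $\rho$ be the intrinsic distance from $x$ in $L$. Put $v=\frac12d_M(F(x),F(\cdot))^2$, and note that $d_M(F(x),F(\cdot))\le\rho$. By the Hessian comparison theorem in $M$ and $|H|\le N$, there is a constant $r_0\in(0,1]$ such that on $\{\rho\le r_0\}$ the function $v$ is smooth and
$$|\Na v|\le\rho,\qquad\Delta v\ge n-C\rho.$$
The function $I(r)=\int_L(r-\rho)_+$ is Lipschitz, with $I'(r)=\vol\{\rho<r\}$ almost everywhere. Integrating by parts, for almost every $r\le r_0$ we get
$$(n-Cr)I\le\int_L(r-\rho)_+\Delta v=\int_{\{\rho<r\}}\langle\Na\rho,\Na v\rangle\le\int_{\{\rho<r\}}\rho=rI'-I.$$
So $e^{Cr}r^{-n-1}I(r)$ is nondecreasing on $(0,r_0]$. Its limit at $r=0$ is $\omega_n/(n+1)$, where $\omega_n$ is the volume of the Euclidean unit ball. Hence $I(r)\ge r^{n+1}/C$ for $r\le r_0$.

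Take $r=r_0\|H\|^2/(2N^2)\le r_0$. Since $|H|^2$ is $2N^2$-Lipschitz, $|H|^2\ge2N^2(r-\rho)_+$ on $L$. Integration gives $\int_L|H|^2\ge2N^2I(r)\ge\|H\|^{2n+2}/C$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

Let $m=\|H\|(\tau)$. By Proposition \ref{prop:decay} and Proposition \ref{prop:conv} with $\gamma=-\ka/3$, there is $m_0=m_0(n,\La,\bar R,K_4)>0$ such that the flow converges exponentially whenever $m\le m_0$.

In Theorem \ref{main2}, Lemma \ref{lem:short} gives $m\le2\ee_0$, so we may take $\ee_0=m_0/2$.

In Theorem \ref{main}, (\ref{eq:bd}) allows us to apply Lemma \ref{lem:sup} to $L_\tau$. With Lemma \ref{lem:short} this gives
$$m^{2n+2}\le C\int_{L_\tau}|H|^2\le2C\ee_0,$$
where $C$ now depends on $\iota_0$ as well. So we may take $\ee_0=m_0^{2n+2}/(2C)$. Both theorems are proved. \qed

\section{Proof of Theorem \ref{main3}}

When $\ka\ge0$ the decay has to come from the spectral gap, and we follow \cite{Li} in estimating $E(t)=\int_{L_t}|H|^2$. Constants may now depend also on $\delta_0$ and $\iota_0$. By (\ref{eq:g}), Lemma \ref{lem:short} and (\ref{eq:bd}),
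$$a:=\int_0^T\|\p_tg\|\,dt\le8\sqrt n\La^2\tau+6\La\eta.$$
We choose $\tau$ and $\eta$ so small, in terms of $n,\La,\ka,\delta_0$ and $K_1$, that this bound forces $a\le1$ and $e^{-(n+1)a}(\ka+\delta_0)\ge\ka+\delta_0/2$. On $[0,T)$ we have $e^{-a}g_0\le g_t\le e^ag_0$. Since $\lambda_1$ is the infimum of $\int|df|^2\big/\min_{b\in\mathbb R}\int(f-b)^2$ over nonconstant functions $f$, it follows that
$$\lambda_1(t)\ge e^{-(n+1)a}\lambda_1(0)\ge\ka+\delta_0/2.$$
By Lemma \ref{lem:al} the form $\al$ stays exact, say $\al=d\theta$. Thus $\int(\dv\al)^2=\int(\Delta\theta)^2\ge\lambda_1(t)E$. Using Lemma \ref{lem:al} and (\ref{eq:g}) once more,
\begin{equation}\label{eq:E}
E'\le-2\int_{L_t}(\dv\al)^2+\big(2\ka+\|\p_tg\|\big)E\le\big(-\delta_0+\|\p_tg\|\big)E.
\end{equation}
Hence $E(t)\le\ee_0e^{1-\delta_0t}$ on $[0,T)$. By (\ref{eq:bd}) and Lemma \ref{lem:sup}, $\|H\|^{2n+2}\le C\ee_0e^{-\delta_0t}$ on $[\tau,T)$. For $\ee_0$ small, Proposition \ref{prop:conv} applies with $\gamma=\delta_0/(2n+2)$. \qed

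\begin{rem}
The first inequality in (\ref{eq:E}) does not use exactness, and for $\ka<0$ it gives $E(t)\le\ee_0e^{a+2\ka t}$. The last step above then yields a second short proof of Theorem \ref{main}, closer in spirit to Li's. It does not yield Theorem \ref{main2}.
\end{rem}

\section{Examples}

\noindent\textbf{Example 1.} Let $M$ be a product of $n$ complete oriented hyperbolic surfaces, and let $L$ be a product of closed immersed curves, one in each factor. Theorem \ref{main2} applies as soon as the geodesic curvatures of the curves are below a constant depending only on $n$. The curves may be arbitrarily long, and the surfaces may have cusps or arbitrarily short geodesics. If one of the curves has nonzero total geodesic curvature, then $\al$ is not exact.

\medskip

\noindent\textbf{Example 2.} Condition (\ref{inj}) cannot be dropped from Theorem \ref{main}. Let $M$ be the quotient of the hyperbolic upper half plane by $z\mapsto z+1$, and let $L$ be the horocycle $\{\operatorname{Im}z=y\}$. Then $|A|=|H|=1$, and $\int_L|H|^2=1/y$ is as small as we like. But $L_t=\{\operatorname{Im}z=ye^t\}$ escapes into the cusp.

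\end{document}
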